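# False Positives and the Gray Zone: Optimal Tests and Contracts for Noisy Experimentation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A firm that delegates A/B testing must choose both a launch rule and a pay scheme. We solve this joint problem when the engineer privately knows an arbitrary distribution of feature quality, has limited liability, can submit a worthless feature for free, and is paid on the test result alone. One menu of contracts is optimal for all quality distributions at once: no mechanism that protects the firm from losses and induces efficient experimentation, randomized or not, earns more at any distribution. Each contract has three zones. A low result brings no launch and no transfer. A high result brings a launch and a fixed share of the measured effect. An inconclusive result brings a partial launch and the largest permitted deduction. By contrast, a fixed significance threshold admits no positive profit guarantee under any pay scheme. We obtain sharp asymptotics for the cost of limited liability, and we also solve the problem with contractible long-run value and with several variants.

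## 1 Introduction

An engineer who is rewarded for successful A/B tests is also rewarded for luck. The firm can respond by changing how it pays him or by changing what counts as success. The two choices interact, because the launch rule determines how much luck the pay scheme has to offset.

Liu, Liu, Si and Zheng (2026), henceforth LLSZ, study the first choice. They fix a significance threshold, assume that the long-run value of a launched feature is contractible, and consider affine contracts. They judge a contract by the fraction of first-best surplus that it secures for the firm, whatever the engineer privately knows. When his knowledge is a general distribution of quality, they show that limited liability drives this fraction to zero. Their analysis leaves open whether some other mechanism works, which launch rule should accompany it, and whether long-run value needs to be observed.

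We answer these questions by optimizing over all launch rules, payment schedules, menus and lotteries. Two changes to the model accompany this larger design space. The firm may deduct from pay, up to the liability cap $r$, even when it does not launch. The engineer may skip his effort and submit a feature with no effect, in the hope of a false positive. An experiment costs him $c$ and costs the firm $\kappa$. We have four findings.

First, there is an explicit dominant mechanism (Theorem 1). Before the test, the engineer selects a *gray zone* of inconclusive results from a one-parameter family. He receives nothing below the zone, loses $r$ inside it, and receives the share $c/(c+\kappa)$ of the measured effect above it. The launch probability rises from zero to one across the zone. The firm keeps exactly the fraction $\kappa/(c+\kappa)$ of surplus. No mechanism that protects the firm and induces efficient experimentation gives it more at any quality distribution.

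Second, we determine which launch rules admit a positive guarantee (Proposition 1 and Theorem 2). If only the test result is contractible, the liability cap bounds the slope of the launch rule, so every fixed threshold fails. If long-run value is also contractible, thresholds are optimal, and the cap determines the most lenient significance level that the firm can offer.

Third, we measure the surplus that limited liability destroys (Theorem 3). For large caps the worst-case loss is of order $r^{-2}$, and we find the constant. For small caps we find the smallest effect that the engineer can be induced to test. This limit applies even to mechanisms that give up efficient experimentation.

Fourth, a dominant mechanism exists for experiments with any number of variants (Theorem 4). It departs from the first-best decision only at results for which the engineer bears the full deduction.

The common source of these results is that robust incentives force the firm to pay a share of an *unbiased estimate* of the value it launches. Limited liability requires this estimate to be bounded below. Mechanism design therefore reduces to a statistical problem: find the best launch rule whose value has such an estimate.

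Section 2 discusses related work and Section 3 presents the model. Section 4 derives the optimal mechanisms, Section 5 treats several variants, and Section 6 gives numbers. Section 7 concludes. All proofs are in Appendix A.

## 2 Related Literature

### 2.1 Contract Theory

We take from LLSZ the experiment, the class of quality distributions, the guarantee criterion, and the two requirements of protection and efficient experimentation. The idea that a rich set of outcome distributions forces linear pay is due to Diamond (1998), Chassang (2013) and Carroll (2015), and our separation argument follows Carroll's in spirit. Output is contractible in those papers. Here it is unobserved and depends on a decision rule that the principal also designs.

In strategic hypothesis testing, Tetenov (2016) and Bates et al. (2022) require that a null product earn nothing in expectation. Chugg et al. (2026) and Ramdas (2026) extend this approach to adaptive experiments and nuisance parameters. The same requirement arises in our model. We also require the agent's participation to be efficient at every prior, and this restricts the launch rule as well as the payments.

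### 2.2 A/B Tests

Kessler (2026) shows that posterior-mean scoring aligns incentives when the firm knows the prior. Soumalias et al. (2026) show that sample splitting aligns expected rewards exactly, using rewards that are unbounded below. They also propose charging the expected reward of a null feature, which gives expected pay the sign of the true effect. This second scheme is the closest in form to ours. Neither paper optimizes over mechanisms under limited liability.

Our payments rest on the identity of Stein (1981). Chen et al. (2025) use it to estimate the value of smoothed selection rules. Following Stefanski (1989), they also show that the value of a threshold rule has no unbiased estimator of moderate growth. Our contribution is to prove that incentives make unbiased estimation necessary and to solve the resulting design problem. Kitagawa et al. (2022) obtain fractional treatment rules for a different reason, nonlinear regret. Section 5 adapts two known tools for obstacle problems: duality with vector fields (see Fotouhi and Moradifam, 2019) and the lattice proof of the Lewy–Stampacchia inequality (see Gigli and Mosconi, 2015).

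## 3 Model and Assumptions

### 3.1 Baseline Model

The principal (she) and the agent (he) are risk neutral. The agent privately knows the distribution $\mu$ of his feature's quality $\theta$. As in Section 5 of LLSZ, this *type* lies in
$$\mathcal M=\Big\{\mu:\ \int|\theta|\,d\mu<\infty,\ \ \mu([0,\infty))\ge 1-p\Big\},$$
where $p\in(0,1]$ is fixed. A test produces $\hat\theta\sim N(\theta,s^2)$, with score $Z=\hat\theta/s$. A launch is worth $\theta$ to the principal. We write $\phi$ and $\Phi$ for the standard normal density and distribution function, and $\delta_\theta$ for a point mass.

A *contract* consists of a measurable launch rule $q(Z)\in[0,1]$ and a measurable payment $w(Z)\ge -r$, where $r>0$. One can read $q$ as a launch probability or as the fraction of users who receive the feature. A *mechanism* is any set of lotteries over contracts. The timing is as follows.

1. The principal commits to a mechanism.
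2. The agent chooses a lottery and observes the contract drawn.
3. He takes one of three actions. He may *stay out*, in which case both parties get zero. He may *experiment*, which means building his feature at cost $c>0$ and submitting it. Or he may submit a *placebo*, which has quality zero and costs him nothing.
4. The principal cannot tell the two kinds of submission apart. She tests at cost $\kappa>0$, and the contract is executed.

Each mechanism comes with a best response for each type. We write $\pi(\mu)$ for the probability that type $\mu$ experiments and $U_P(\mu)$ for the principal's expected payoff. Our upper bounds hold for any selection of best responses. In our constructions, an indifferent agent prefers experimenting to staying out, and staying out to a placebo.

Three constants recur:
$$K=c+\kappa,\qquad \alpha=\frac cK,\qquad \rho=\frac{r}{\alpha s}.$$
The last measures the cap relative to the share $\alpha$ of one standard error.

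### 3.2 Uniform Profit Guarantees

For a function $F$ of quality, write $F(\mu)=\int F\,d\mu$. A rule $q$ has launch probability $Q(\theta)=\mathbb E_\theta q(Z)$ and value $y_q(\theta)=\theta Q(\theta)$.

The principal also chooses a *testing policy* $\mathcal Q$, which is a set of launch rules containing those that the mechanism uses. The best value and surplus under this policy are
$$B_{\mathcal Q}(\mu)=\sup_{q\in\mathcal Q}y_q(\mu),\qquad S_{\mathcal Q}(\mu)=B_{\mathcal Q}(\mu)-K.$$
We consider only policies with positive surplus at some type. The benchmark of LLSZ is $S_{\mathcal Q}^+=\max\{S_{\mathcal Q},0\}$, with $\mathcal Q$ a single threshold rule.

**Definition 1.** A mechanism provides the *uniform profit guarantee* $\lambda\ge0$ if $U_P(\mu)\ge\lambda S_{\mathcal Q}(\mu)^+$ for all $\mu\in\mathcal M$.

The two requirements of LLSZ take the following form.

**Rule 1: Principal protection.** $U_P(\mu)\ge0$ for all $\mu\in\mathcal M$.

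**Rule 2: Efficient experimentation.** $\pi(\mu)=1$ whenever $S_{\mathcal Q}(\mu)>0$.

Rule 1 already excludes submissions by types with negative surplus. A principal could inflate her guarantee by choosing a poor policy, so we compare mechanisms by their profit at each type as well as by their guarantees.

### 3.3 The Role of the Assumptions

**Placebos.** Once payments are unrestricted, placebos are what make this a moral hazard problem. Without them, the flat payment $w=c$ would leave the agent willing to experiment efficiently at zero rent. If a placebo costs $c_0\in(0,c)$, subtracting $c_0$ from all payments returns our model with $(c,\kappa,r)$ replaced by $(c-c_0,\kappa+c_0,r+c_0)$. Our results then also cover nonnegative pay, that is, $r=0$.

**Contractible data.** The baseline uses only $Z$. Since $Z$ is sufficient in a Gaussian sample, any scheme based on the raw observations, including sample splitting, can be replaced by its conditional expectation given $Z$. This preserves expected payoffs and the cap. Sections 4.2 and 4.3 let pay depend on long-run value as well.

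**Deductions without a launch.** LLSZ exclude these. Proposition 1 shows that, for a fixed monotone launch rule, no positive guarantee is possible without them.

## 4 Robust Optimal Mechanisms

### 4.1 Three-Zone Contracts

For $a\in[-\infty,\infty)$, let $b=b(a)$ be the solution in $(a,\infty)$ of
$$\phi(b)=\rho\,\big(\Phi(b)-\Phi(a)\big).\tag{1}$$
The left side minus the right is nonnegative at $a$, is negative at infinity, and has derivative $-(b+\rho)\phi(b)$. Hence the solution is unique, is continuous in $a$, and exceeds $-\rho$.

The *three-zone contract* with gray zone $(a,b)$ is the following.

| Test result | Launch rule $q_a$ | Payment |
|---|---|---|
| $Z\le a$ | $0$ | $0$ |
| $a<Z<b$ | $\rho\,\dfrac{\Phi(Z)-\Phi(a)}{\phi(Z)}$ | $-r$ |
| $Z\ge b$ | $1$ | $\alpha\hat\theta$ |

It respects the cap because $b>-\rho$. Equation (1) says that a placebo's expected deductions cancel its expected rewards.

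The *three-zone menu* offers all these contracts, without lotteries. Its policy is $\{q_a\}$, and we denote the corresponding value and surplus by $B^*$ and $S^*$. Let
$$L_\mu(z)=\int\exp\Big(\frac{\theta z}{s}-\frac{\theta^2}{2s^2}\Big)\,d\mu$$
be the likelihood ratio of type $\mu$ against a placebo.

**Theorem 1 (A dominant mechanism).** *Fix any $r>0$.*

1. *The three-zone menu satisfies Rules 1 and 2, and gives*
$$U_P(\mu)=\frac{\kappa}{c+\kappa}\,S^*(\mu)^+\quad\text{for all }\mu\in\mathcal M.$$
*If $\mu$ puts mass on both positive and negative qualities, then $L_\mu(a)=L_\mu(b(a))$ has a solution, and it gives a best contract for type $\mu$. If $\mu$ puts no mass on negative qualities, then $a=-\infty$ is best.*

2. *Every policy $\mathcal Q$ and mechanism that satisfy Rules 1 and 2 obey*
$$S_{\mathcal Q}(\mu)^+\le S^*(\mu)^+\quad\text{and}\quad U_P(\mu)\le\frac{\kappa}{c+\kappa}\,S^*(\mu)^+\quad\text{for all }\mu\in\mathcal M.$$

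3. *Every policy $\mathcal Q$ and mechanism that provide a guarantee $\lambda>0$ obey $S_{\mathcal Q}^+\le (S^*)^+$ and $\lambda\le\kappa/(c+\kappa)$. If the mechanism uses no lotteries, it also satisfies Rule 2.*

Under Rules 1 and 2, the principal therefore faces no tradeoff between types. The same menu is optimal under every prior on $\mathcal M$, and it also maximizes the guarantee.

The proof has three steps. First, mixing a profitable type with $\delta_0$ produces a type that just breaks even. This type must be indifferent about experimenting, and no unprofitable type may gain from his contract. Separation then forces expected pay to be affine in $y_q(\theta)$. Deterring placebos forces the slope to be at least $\alpha$.

Second, integration by parts gives Stein's identity
$$y_q(\theta)=s\,\mathbb E_\theta\big[Zq(Z)-q'(Z)\big].\tag{2}$$
A function of $Z$ is determined by its expectations, so the payment has to be built from the bracket in (2). The term $-q'$ removes the winner's curse. With the share $\alpha$, the cap becomes
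$$q'(z)\le zq(z)+\rho.\tag{3}$$

Third, the first-best rule jumps from zero to one. The best rule satisfying (3) climbs as fast as (3) allows. Solving (3) with equality gives $q_a$, and the agent pays $r$ throughout the climb.

### 4.2 A Fixed Launch Rule

Suppose now that the platform fixes the launch rule. We say that *long-run value is contractible* if the payment may depend on $\theta$ after a launch, and on $Z$ in all cases.

**Proposition 1 (Rules that admit a guarantee).** *Let $\mathcal Q=\{q\}$, where $q$ is nondecreasing and not identically zero. In each of the following settings, the optimal guarantee over all mechanisms is either $\kappa/(c+\kappa)$ or zero.*

1. *If only $Z$ is contractible, it is positive if and only if $q$ is locally Lipschitz and satisfies (3) almost everywhere. In particular, it is zero for every threshold rule.*
2. *If long-run value is contractible, it is positive if and only if $\alpha\theta Q(\theta)\ge-r$ for all $\theta$.*
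3. *If long-run value is contractible but transfers are allowed only after a launch, it is zero.*

The contract for part 2 is a *deposit contract*. The agent forfeits $r$ if the feature is not launched, and after a launch he receives
$$\alpha\theta+r\,\frac{1-Q(\theta)}{Q(\theta)}.\tag{4}$$
This spreads his share of the harm over all test outcomes, so the cap needs to cover only his share of *expected* harm. Part 3 shows that, once placebos are possible, the impossibility result of LLSZ extends from affine contracts to every scheme that pays only after a launch.

### 4.3 Contractible Long-Run Value

Let $t_\rho$ be the unique solution of
$$\sup_{x>0}\,x\,\Phi(-x-t)=\rho.$$
The left side decreases continuously and strictly from infinity to zero. The rule $\mathbb I\{Z>t\}$ meets the condition in part 2 of Proposition 1 exactly when $t\ge t_\rho$.

**Theorem 2 (Optimal significance levels).** *Suppose that long-run value is contractible. Offer every threshold $t\ge t_\rho$ with its deposit contract, and let $S^*$ denote the surplus of this policy. The menu satisfies Rules 1 and 2 and gives $U_P=\frac{\kappa}{c+\kappa}(S^*)^+$. Parts 2 and 3 of Theorem 1 hold with this $S^*$.*

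The firm should thus let the engineer choose any one-sided significance level up to $1-\Phi(t_\rho)$. He chooses the first-best level whenever it is permitted.

### 4.4 The Cost of Limited Liability

Return to the baseline. Let $B^{FB}(\mu)$ be the value of the best unrestricted launch rule, and define
$$\ell(\rho)=\sup_\mu\frac{B^{FB}(\mu)-B^*(\mu)}{s},$$
where the supremum is over all distributions with finite mean. The three-zone menu gives the principal at least $\frac{\kappa}{c+\kappa}\big(B^{FB}(\mu)-K-s\ell(\rho)\big)^+$ at every type.

For small $\rho$, put $b_\rho=b(-\infty)$ and $m_\rho=b_\rho-\sqrt{2\log b_\rho}$. By (1), $b_\rho\sim\sqrt{2\log(1/\rho)}$.

**Theorem 3 (Sharp losses).** *Fix $c$, $\kappa$ and $s$.*

1. *As $r\to\infty$,*
$$\ell(\rho)=\frac{1+o(1)}{12e\sqrt{2\pi}\,\rho^2}\approx\frac{0.0122}{\rho^2}.$$
2. *As $r\to0$, $\ell(\rho)=m_\rho+o(1)$.*
3. *Fix $\varepsilon>0$. For all small $r$, the three-zone menu induces every type $\delta_\theta$ with $\theta\ge s(m_\rho+\varepsilon)$ to experiment. In contrast, $\pi(\delta_\theta)\to0$ as $r\to0$, uniformly over $0\le\theta\le s(m_\rho-\varepsilon)$ and over all mechanisms satisfying Rule 1.*

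Part 3 does not assume Rule 2. Under a tight cap, the three-zone menu reaches the smallest effects that any protected mechanism can reach, up to a vanishing fraction of a standard error.

## 5 Experiments with Several Variants

Now let $\theta\in\mathbb R^d$ and $\hat\theta\sim N(\theta,s^2I)$. The principal takes a decision $x\in D$, worth $x\cdot\theta$. The set $D$ is compact and convex, contains zero, and has nonempty interior. The simplex $\{x\ge0:\sum_i x_i\le1\}$ describes a choice among competing variants. The cube $[0,1]^d$ describes a portfolio of features with one liability cap.

A launch rule is now a map $q:\mathbb R^d\to D$. We replace $[0,\infty)$ by $[0,\infty)^d$ in $\mathcal M$, and use inner products in $L_\mu$. Let $\gamma$ be the standard Gaussian measure and let $\sigma(v)=\max_{x\in D}x\cdot v$.

Call $q$ a *Stein rule* if its distributional divergence is a function and
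$$g_q(z)=z\cdot q(z)-\operatorname{div}q(z)\quad\text{satisfies}\quad-\rho\le g_q(z)\le\sigma(z).$$
The associated *Stein contract* pays $\alpha s\,g_q(Z)$. It respects the cap and never pays more than the share $\alpha$ of the best measured gain. Three-zone contracts are Stein contracts.

**Theorem 4 (Several variants).** *Offer all Stein contracts, and let $B^*$ and $S^*$ refer to this policy.*

1. *Every type has a best contract. The menu satisfies Rules 1 and 2 and gives $U_P=\frac{\kappa}{c+\kappa}(S^*)^+$. Parts 2 and 3 of Theorem 1 hold with this $S^*$.*
2. *With the infimum taken over bounded Lipschitz functions $f\ge0$,*
$$B^*(\mu)=s\,\inf_f\int\big[\sigma(\nabla L_\mu+\nabla f)+\rho f\big]\,d\gamma.$$
3. *Under any best contract for type $\mu$, at almost every result $z$, either the agent pays $r$ or $q(z)$ maximizes $x\cdot\mathbb E_\mu[\theta\mid Z=z]$ over $x\in D$.*

Part 3 is the general form of the gray zone.

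## 6 Numerical Illustration

Take $p\ge1/2$ and $\mu=N(0,s^2)$. Since $L_\mu$ is even, the optimal gray zone is $(-b,b)$, where $\rho=\phi(b)/(2\Phi(b)-1)$. Taking the expectation of the payment under $Z\sim N(0,2)$ gives
$$\frac{B^*(\mu)}{B^{FB}(\mu)}=2e^{-b^2/4}-2\sqrt\pi\,\rho\,\big(2\Phi(b/\sqrt2)-1\big).$$

| Cap $\rho$ | Gray zone | Share of first-best value |
|---|---|---|
| 0.062 | $(-1.96,\,1.96)$ | 58% |
| 0.354 | $(-1,\,1)$ | 90% |
| 0.919 | $(-0.5,\,0.5)$ | 97.8% |
| 1.959 | $(-0.25,\,0.25)$ | 99.5% |

The conventional rule $\mathbb I\{Z>1.96\}$ retains 38% at this type, even without an incentive problem.

Next take parameters used by LLSZ: $c=1/2$, $\kappa=1/4$, $s=7/8$, the threshold $1.96$, and contractible long-run value. Their optimal guarantee over $\mathcal M$ is zero at every finite cap. Since $\sup_{x>0}x\Phi(-x-1.96)\approx0.00366$, the deposit contract guarantees $1/3$ whenever $r\ge0.0022$.

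## 7 Conclusion

When the launch rule and the contract are designed together, noise and limited liability do not prevent a positive guarantee. They restrict the launch rules that the firm can use, and the restriction depends on what is contractible.

| Setting | Dominant menu | Effect of the cap |
|---|---|---|
| Test result only | Three-zone contracts | Limits the slope of the launch rule |
| Contractible long-run value | Thresholds with deposits | Limits the significance level |
| Several variants | Stein contracts | Limits the divergence of the launch rule |

For a firm that can measure only the test result, the practical lesson is that deductions belong at inconclusive results. These are the results at which noise changes the launch decision and so creates the winner's curse.

We have assumed risk neutrality, known costs and a known noise level. The dominance results also treat Rule 2 as an exact constraint. Mechanisms that relax it may lose less surplus at large caps, and we do not characterize them.

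## References

Bates, S., M. I. Jordan, M. Sklar and J. A. Soloff (2022). Principal-agent hypothesis testing. arXiv:2205.06812.

Carroll, G. (2015). Robustness and linear contracts. *American Economic Review* 105, 536–563.

Chassang, S. (2013). Calibrated incentive contracts. *Econometrica* 81, 1935–1971.

Chen, J., L. Lei, T. Sudijono, L. Sun and T. Xie (2025). Compound selection decisions: An almost SURE approach. arXiv:2511.11862.

Chugg, B., A. Ghosh and A. Ramdas (2026). Principal-agent hypothesis testing under adaptive experimentation. arXiv:2610.38872.

Diamond, P. (1998). Managerial incentives: On the near linearity of optimal compensation. *Journal of Political Economy* 106, 931–957.

Evans, L. C. and R. F. Gariepy (1992). *Measure Theory and Fine Properties of Functions*. CRC Press.

Fan, K. (1953). Minimax theorems. *Proceedings of the National Academy of Sciences* 39, 42–47.

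Fotouhi, M. and A. Moradifam (2019). General least gradient problems with obstacle. arXiv:1904.07487.

Gigli, N. and S. Mosconi (2015). The abstract Lewy–Stampacchia inequality and applications. arXiv:1401.4911.

Karlin, S. and H. Rubin (1956). The theory of decision procedures for distributions with monotone likelihood ratio. *Annals of Mathematical Statistics* 27, 272–299.

Kessler, R. (2026). Rewarding noise: Incentives in decentralized A/B testing. arXiv:2610.19512.

Kitagawa, T., S. Lee and C. Qiu (2022). Treatment choice with nonlinear regret. arXiv:2205.08586.

Liu, C., H. Liu, N. Si and Z. Zheng (2026). False positives and innovation incentives: Contracting for noisy experimentation. arXiv:2611.33916.

Ramdas, A. (2026). Truthful and admissible principal–agent testing with nuisance parameters. arXiv:2610.41283.

Soumalias, E., R. Mudd and A. Zaidi (2026). Incentive alignment in online experimentation. arXiv:2610.05922.

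Stefanski, L. A. (1989). Unbiased estimation of a nonlinear function of a normal mean with application to measurement error models. *Communications in Statistics: Theory and Methods* 18, 4335–4358.

Stein, C. M. (1981). Estimation of the mean of a multivariate normal distribution. *Annals of Statistics* 9, 1135–1151.

Tetenov, A. (2016). An economic theory of statistical testing. cemmap Working Paper CWP50/16.

## Appendix A: Proofs

### A.1 Preliminaries

We measure quality and money in units of $s$, so that $s=1$ and $\rho=rK/c$. Sections A.1, A.2 and A.5 use the setting of Section 5. The baseline is the case $d=1$, $D=[0,1]$. We omit the subscript $\mathcal Q$.

The function $L=L_\mu$ is smooth and convex. Both $|\nabla L|$ and $(1+|z|)L$ are $\gamma$-integrable, and $\nabla L/L$ is the posterior mean. Moreover,
$$y_q(\mu)=\int q\cdot\nabla L\,d\gamma .$$
Launch rules form a convex, weak-* compact and metrizable subset of $L^\infty(\gamma)$, on which $q\mapsto y_q(\mu)$ is continuous and affine. Hence $B(\mu)$ is the maximum of $y_q(\mu)$ over the closed convex hull $\overline{\mathcal Q}$ of $\mathcal Q$.

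If $q$ is a Stein rule, then $|g_q|\le C(1+|z|)$ and
$$\int q\cdot\nabla h\,d\gamma=\int g_q\,h\,d\gamma\tag{A.1}$$
for $h\in C_c^\infty$. By cutoff and mollification, (A.1) extends to bounded Lipschitz $h$ and to $h=L_\mu$. Thus $\mathbb E_\mu g_q(Z)=y_q(\mu)$.

Let $\mathcal S$ be the set of rules satisfying
$$\int q\cdot\nabla f\,d\gamma\ge-\rho\int f\,d\gamma\quad\text{for all }0\le f\in C_c^\infty.\tag{A.2}$$
It contains the Stein rules, and (A.2) extends to bounded Lipschitz $f\ge0$. For such $f$ and any $q\in\mathcal S$,
$$y_q(\mu)=\int q\cdot\nabla(L+f)\,d\gamma-\int q\cdot\nabla f\,d\gamma\ \le\ J(f):=\int\big[\sigma(\nabla L+\nabla f)+\rho f\big]\,d\gamma.\tag{A.3}$$

We use the following minimax theorem (Fan, 1953). Let $X$ be a compact convex subset of a Hausdorff topological vector space and let $Y$ be convex. If a real function $F(x,y)$ is continuous and affine in $x$ and convex in $y$, then $\max_x\inf_yF=\inf_y\max_xF$.

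### A.2 Restrictions on Arbitrary Mechanisms

Let $u(\mu)\ge0$ be the agent's payoff, and put $\mu_t=t\mu+(1-t)\delta_0$. Since $y_q(0)=0$, we have $B(\mu_t)=tB(\mu)$.

Call a mechanism *covering* if it satisfies Rule 1 and $\pi(\mu)>0$ whenever $S(\mu)>0$. A positive guarantee implies this property, as do Rules 1 and 2 together. Lemmas A.1 and A.2 hold whether or not long-run value is contractible.

When $\pi(\mu)>0$, let $W_\mu(\theta)\ge-r$ be the expected payment at quality $\theta$, averaged over the contract drawn, conditional on type $\mu$ experimenting. If only $Z$ is contractible, then $W_\mu(\theta)=\mathbb E_\theta w_\mu(Z)$, where $w_\mu\ge-r$ is the averaged payment.

**Lemma A.1 (Rents).** *Suppose that Rule 1 holds.*

1. *$U_P\le\pi S-u$. In particular, $u$ is finite, and $u=\pi=0$ wherever $S<0$.*
2. *If $\pi(\mu)>0$, then $W_\mu(\mu)\ge c$, $W_\mu(0)\le0$, and $u(\nu)\ge\pi(\mu)(W_\mu(\nu)-c)$ for all $\nu\in\mathcal M$.*
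3. *Suppose that the mechanism is covering and $S(\mu)>0$. Put $t_0=K/B(\mu)$ and $\bar\pi=\limsup_{t\downarrow t_0}\pi(\mu_t)$. Then $u(\mu_t)\ge\alpha\bar\pi S(\mu_t)$ for $t\in(t_0,1]$.*

*Proof.* An experiment generates surplus at most $S$, and a placebo generates $-\kappa$. This proves part 1.

If $W_\mu(\mu)<c$, type $\mu$ would gain by staying out whenever he now experiments. Type $\nu$ can copy the lottery of type $\mu$, experiment when $\mu$ does, and otherwise stay out. This gives the bound on $u(\nu)$. Type $\delta_0$ can do the same with placebos, and $u(\delta_0)=0$, so $W_\mu(0)\le0$.

For part 3, take $t_0<t'<t$ and $W=W_{\mu_{t'}}$. Then
$$W(\mu_t)=\frac t{t'}W(\mu_{t'})-\Big(\frac t{t'}-1\Big)W(0)\ge\frac t{t'}\,c,$$
so $u(\mu_t)\ge\pi(\mu_{t'})\,c\,(t/t'-1)$. Let $t'\downarrow t_0$ and note that $c(t/t_0-1)=\alpha S(\mu_t)$. ∎

**Lemma A.2 (Unbiasedness).** *Suppose that the mechanism is covering and $S(\mu)>0$. There are a rule $q\in\overline{\mathcal Q}$ with $y_q(\mu)=B(\mu)$ and averaged payments $W_n$, with $e_n=-W_n(0)\ge0$, such that*
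$$G_n=K\,\frac{W_n+e_n}{c+e_n}$$
*satisfies $-\rho\le G_n(\theta)\le C(1+|\theta|)$ for all $n$ and $\theta$, and $G_n\to y_q$ $\mu$-almost everywhere.*

*Proof.* Take $t_n\downarrow t_0=K/B(\mu)$ with $t_n\in(t_0,1]$, and let $W_n=W_{\mu_{t_n}}$. The lower bound on $G_n$ follows from
$$\frac{e-x}{c+e}\ge-\frac xc\qquad(e,x\ge0).\tag{A.4}$$
Since $G_n(0)=0$, the inequality $W_n(\mu_{t_n})\ge c$ reads $G_n(\mu)\ge K/t_n$.

Let $N(\theta)=(K/p)\,\mathbb I\{\theta\notin[0,\infty)^d\}$. A distribution $\nu$ with finite mean lies in $\mathcal M$ exactly when $N(\nu)\le K$. Let $\nu$ be any finitely supported distribution, and let $0<t<K/\max\{K,N(\nu),B(\nu)\}$. Then $\nu_t\in\mathcal M$ and $S(\nu_t)<0$. Lemma A.1 gives $W_n(\nu_t)\le c$, that is, $tG_n(\nu)\le K$. Hence
$$G_n(\nu)\le\max\{K,N(\nu),B(\nu)\}.$$

The convex hull of the constant $K$, the function $N$ and the functions $\{y_q:q\in\overline{\mathcal Q}\}$ is compact under pointwise convergence. Apply the minimax theorem to this hull and the finitely supported distributions. We obtain $\tau_n\in[0,1]$, a rule $q_n\in\overline{\mathcal Q}$, and a convex combination $A_n$ of $K$ and $N$ such that
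$$R_n:=(1-\tau_n)A_n+\tau_ny_{q_n}-G_n\ge0\quad\text{everywhere}.$$
Integrate against $\mu$, and use $A_n(\mu)\le K$ and $G_n(\mu)\ge K/t_n$:
$$R_n(\mu)+(1-\tau_n)\big(B(\mu)-K\big)+\tau_n\big(B(\mu)-y_{q_n}(\mu)\big)\le B(\mu)-K/t_n .$$
The right side tends to zero, and each term on the left is nonnegative. Therefore $R_n\to0$ in $L^1(\mu)$, $\tau_n\to1$, and $y_{q_n}(\mu)\to B(\mu)$.

Pass to a subsequence on which $q_n\to q$ weak-* and $R_n\to0$ $\mu$-almost everywhere. Then $y_{q_n}\to y_q$ pointwise and $y_q(\mu)=B(\mu)$. The remaining claims follow because $0\le A_n\le K/p$ and $|y_{q_n}(\theta)|\le C|\theta|$. ∎

**Lemma A.3 (The slope constraint).** *If only $Z$ is contractible and $\mu$ has full support, the rule $q$ of Lemma A.2 lies in $\mathcal S$.*

*Proof.* Let $w_n$ be the averaged payment underlying $W_n$. By (A.4), $g_n=K(w_n+e_n)/(c+e_n)\ge-\rho$. The nonnegative measures $M_n=(g_n+\rho)\gamma$ satisfy
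$$\int e^{\theta\cdot z}\,dM_n=e^{|\theta|^2/2}\big(G_n(\theta)+\rho\big).$$
For each $\theta$ this is bounded in $n$. So the $M_n$ are bounded and tight, and every exponential is uniformly integrable. A subsequence converges weakly to a nonnegative measure $M$, and the Laplace transforms converge pointwise.

By Lemma A.2,
$$\int e^{\theta\cdot z}\,dM=e^{|\theta|^2/2}\big(y_q(\theta)+\rho\big)=\int\big(\theta\cdot q(z)+\rho\big)e^{\theta\cdot z}\,d\gamma$$
for $\mu$-almost every $\theta$. These $\theta$ are dense in $\mathbb R^d$ and the two integrals are entire functions, so the integrals agree on $\mathbb C^d$. Uniqueness of the Fourier transform gives $M=\rho\gamma-\operatorname{div}(q\gamma)$ as tempered distributions. The inequality $M\ge0$ is (A.2). ∎

### A.3 Proofs for Sections 4.1–4.3

**Lemma A.4 (Optimal gray zones).** *In the baseline, if $\mu((0,\infty))>0$, the rule $q_a$ specified in Theorem 1 exists and maximizes $y_q(\mu)$ over $\mathcal S$.*

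*Proof.* By (1), $q_a\phi$ is Lipschitz. Its derivative is $0$, $\rho\phi$ and $-z\phi$ on the three zones. Hence $g_{q_a}=-(q_a\phi)'/\phi$ equals $0$, $-\rho$ and $z$ on these zones. Thus $q_a$ is a Stein rule, and the three-zone payment is $\alpha g_{q_a}$.

Suppose that $\mu$ puts mass on both signs. Then $L$ is strictly convex and tends to infinity at both ends. So $L(a)-L(b(a))$ is positive for very negative $a$ and negative for large $a$, and it has a zero. If instead $\mu$ puts no mass on negative qualities, then $L$ is nondecreasing and we take $a=-\infty$.

In both cases, convexity makes $f=(L(b)-L)\,\mathbb I_{(a,b)}$ nonnegative, bounded and Lipschitz. The derivative of $L+f$ is nonpositive below $a$, zero on $(a,b)$, and nonnegative above $b$. Therefore $q_a\,(L+f)'=\sigma((L+f)')$ almost everywhere. Also $\int q_af'\,d\gamma=-\rho\int f\,d\gamma$ by (A.1). So $q_a$ attains equality in (A.3). ∎

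*Proof of Theorem 1.* Each three-zone contract has expected payment $\alpha y_{q_a}(\theta)$. A placebo therefore earns zero, and a type with no mass on positive qualities stays out. For any other type, Lemma A.4 provides a best contract. Experimenting under it gives the agent $\alpha B^*-c=\alpha S^*$ and the principal $(1-\alpha)S^*$. This proves part 1.

Now take a covering mechanism and a type with $S(\mu)>0$. If $\mu$ has full support, Lemmas A.2–A.4 give $B(\mu)\le B^*(\mu)$. Otherwise, apply this conclusion to
$$\mu^\varepsilon=(1-\varepsilon)\mu+\varepsilon\big(p\gamma+(1-p)\delta_0\big)\in\mathcal M.$$
Since $|y_q(\mu^\varepsilon)-y_q(\mu)|\le C\varepsilon$ uniformly in $q$, we may let $\varepsilon\downarrow0$. Thus $S^+\le(S^*)^+$ in both parts 2 and 3.

Under Rule 2, $\bar\pi=1$ in Lemma A.1. Hence $U_P\le(1-\alpha)S$ where $S>0$, and $U_P\le0$ elsewhere. This proves part 2.

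Under a guarantee $\lambda>0$, take any $\mu$ with $S(\mu)>0$. Lemma A.1 gives $\lambda\le\pi(\mu_t)-\alpha\bar\pi$ for $t\in(t_0,1]$. Letting $t\downarrow t_0$ gives $\lambda\le(1-\alpha)\bar\pi\le1-\alpha$. It follows also that $\bar\pi>0$, so $u(\mu)>0$. Without lotteries, every pure best response must yield $u(\mu)$. Staying out and submitting a placebo yield at most zero, so $\pi(\mu)=1$. ∎

*Proof of Proposition 1.* The bound $\lambda\le1-\alpha$ used only Lemma A.1, so it holds in all three settings. Any feasible contract with expected payment $\alpha y_q$ attains it, and the zero payment provides the guarantee zero. Since $y_q(\theta)\to\infty$ as $\theta\to\infty$, some type $\mu$ of full support has $S(\mu)>0$. We apply Lemma A.2 to this type, noting that $\overline{\mathcal Q}=\{q\}$.

In part 1, a positive guarantee implies $q\in\mathcal S$ by Lemma A.3. Together with monotonicity, this gives $0\le q'\le zq+\rho$ as distributions. So $q$ is locally Lipschitz and satisfies (3). Conversely, such a rule is a Stein rule, and its Stein contract has expected payment $\alpha y_q$.

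In part 2, a positive guarantee implies $y_q\ge-\rho$ on a dense set, and hence everywhere by continuity. This is the stated condition. Conversely, payment (4) equals $-r+(\alpha y_q+r)/Q\ge-r$, and the deposit contract has expected payment $\alpha y_q$.

In part 3, $W_n\ge-rQ$, so $G_n\ge-\rho Q$ by (A.4). A positive guarantee would give $\theta Q(\theta)\ge-\rho Q(\theta)$ on a dense set. This fails for $\theta<-\rho$, because $Q>0$. ∎

*Proof of Theorem 2.* Every offered contract respects the cap and pays the share $\alpha$ of value in expectation. Threshold $t$ has value $\int_t^\infty L'\,d\gamma$. If $\mu((0,\infty))>0$, then $L'$ is increasing and eventually positive. The best offered threshold is therefore the larger of $t_\rho$ and the first-best threshold. The payoffs follow as in Theorem 1.

Take a covering mechanism and a type of full support with $S(\mu)>0$. Lemma A.2 and continuity give a rule $q$ with $y_q(\mu)=B(\mu)$ and $y_q\ge-\rho$ everywhere. These two facts exclude $Q(0)=0$ and $Q(0)=1$, respectively.

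Following Karlin and Rubin (1956), let $\tilde q=\mathbb I\{z>t\}$, where $1-\Phi(t)=Q(0)$. Then
$$y_{\tilde q}(\theta)-y_q(\theta)=e^{-\theta^2/2}\int(\tilde q-q)\,\theta\,\big(e^{\theta z}-e^{\theta t}\big)\,d\gamma\ge0,$$
since the integrand is nonnegative. Hence $y_{\tilde q}\ge-\rho$, so $t\ge t_\rho$ and $S(\mu)\le S^*(\mu)$. The rest of the proof of Theorem 1 applies unchanged. ∎

### A.4 Proof of Theorem 3

*Part 1.* Put $k(z)=L'(z)\phi(z)=\int\theta\,\phi(z-\theta)\,d\mu$. Since $L$ is convex, there is $z_0\in[-\infty,\infty]$ with $k\le0$ below $z_0$ and $k\ge0$ above it. Relative to the first best, a rule $q$ loses $\int|q-\mathbb I\{z>z_0\}|\,|k|\,dz$.

Let $C_*=\max_xx^2\phi(x)=2/(e\sqrt{2\pi})$. Differentiation gives
$$(k\phi)'(z)=\phi(z)\int\big[(\theta-z)^2-z^2\big]\phi(z-\theta)\,d\mu\le C_*\phi(z).$$
If $z_0$ is finite, then $k(z_0)=0$, and so
$$|k(z)|\le C_*\,\frac{|\Phi(z)-\Phi(z_0)|}{\phi(z)}.\tag{A.5}$$

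Let $R=\sqrt\rho$. In a gray zone, $q_a'=\rho+zq_a$. Uniformly over $|a|\le R+1$, the slope is therefore $(1+o(1))\rho$ and the zone has width $(1+o(1))/\rho$.

If $|z_0|\le R$, take $a=z_0-1/(2\rho)$. On this zone (A.5) gives $|k(z)|\le(1+o(1))C_*|z-z_0|$, uniformly in $\mu$. The loss is at most
$$(1+o(1))\,2C_*\int_0^{1/(2\rho)}x\Big(\frac12-\rho x\Big)dx=(1+o(1))\frac{C_*}{24\rho^2}.$$

If $z_0>R$, take $a=R-1$. For large $\rho$ the zone ends before $R$, so the loss is at most
$$\int_{R-1}^\infty k^-\,dz\le\sup_{x>0}x\,\Phi(-x-R+1)\le\phi(R-1)=o(\rho^{-2}).$$
If $z_0<-R$, take $a=-R$. The loss is at most $\int_{-\infty}^{-R+1}k^+\,dz$, which obeys the same bound.

For the lower bound, let $\mu$ be uniform on $\{-\sqrt2,\sqrt2\}$. Then $L$ is even, so the symmetric zone $(-b,b)$ with $\phi(b)=\rho(2\Phi(b)-1)$ is optimal by Lemma A.4. Here $k(0)=0$ and $k'(0)=C_*$, so the loss is $(1+o(1))C_*/(24\rho^2)$.

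*Part 2.* Write $b=b_\rho$, $T=\sqrt{2\log b}$ and $m=b-T$, and fix $\varepsilon>0$. Since $b\phi(T)=\phi(0)$ and $\Phi(-x)\sim\phi(x)/x$,
$$b\,\phi(T+\varepsilon)\to0\qquad\text{and}\qquad\frac{m\,\Phi(\varepsilon-T)}{T}\to\infty.\tag{A.6}$$

Let $q=q_{-\infty}$. Since $B^{FB}(\mu)\le\int\theta^+d\mu$, we have $\ell\le\sup_\theta(\theta^+-y_q(\theta))$. For $\theta<0$, this difference is at most $\rho$. For $\theta\ge0$, we have $y_q(\theta)\ge\theta\,\Phi(\theta-b)$. The difference is then at most:

- $m+\varepsilon$ on $[0,m+\varepsilon]$;
- $b-m\Phi(\varepsilon-T)$ on $[m+\varepsilon,b]$;
- $b/2+1$ on $[b,\infty)$.

By (A.6), $\ell\le m+\varepsilon$ for small $r$.

Conversely, $b(a)\ge b>0$ for every $a$, so $g_{q_a}\le z\,\mathbb I\{z>b\}$ almost everywhere. At $\theta=m-\varepsilon$, this gives
$$B^*(\delta_\theta)\le\theta\,\Phi(\theta-b)+\phi(\theta-b)\le(b+1)\,\phi(T+\varepsilon)\to0.$$
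Since $B^{FB}(\delta_\theta)=\theta$, we obtain $\ell\ge m-\varepsilon-o(1)$.

*Part 3.* For $\theta\ge m+\varepsilon$, we have $B^*(\delta_\theta)\ge m\Phi(\varepsilon-T)$. This exceeds $K$ for small $r$, which proves the first claim.

Take any mechanism satisfying Rule 1 and any $\theta\in[0,m-\varepsilon]$ with $\pi=\pi(\delta_\theta)>0$. Put $v=w_{\delta_\theta}+r\ge0$. Lemma A.1 gives
$$\mathbb E_\theta v\ge c,\qquad\mathbb E_0v\le r,\qquad\pi\,\mathbb E_bv\le u(\delta_b)+c+r\le b+c+r.$$
The ratio $\phi(z-\theta)/\phi(z)$ is nondecreasing in $z$, and $\phi(z-\theta)/\phi(z-b)$ is nonincreasing. Using the first for $z\le b$ and the second for $z\ge b$,
$$\phi(z-\theta)\le\phi(b-\theta)\Big[\frac{\phi(z)}{\phi(b)}+\frac{\phi(z-b)}{\phi(0)}\Big].$$
Multiply by $\pi v$ and integrate. Since $r/\phi(b)=\alpha/\Phi(b)$,
$$\pi c\le\phi(T+\varepsilon)\Big[\frac{\alpha}{\Phi(b)}+\frac{b+c+r}{\phi(0)}\Big].$$
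The right side tends to zero by (A.6). ∎

### A.5 Proof of Theorem 4

Fix $\mu$, and let $V$ be the infimum of $J(f)$ over bounded Lipschitz $f\ge0$.

*Step 1: a comparison inequality.* We claim that every compactly supported Lipschitz function $h\ge0$ satisfies
$$\int\big[\sigma(\nabla L-\nabla h)-\sigma(\nabla L)\big]\,d\gamma\ge-\int\sigma(z)\,h\,d\gamma.\tag{A.7}$$
Let $\sigma_\varepsilon$ be a mollification of $\sigma$. It is smooth and convex, its gradient lies in $D$, and it converges to $\sigma$ uniformly. Convexity and integration by parts give
$$\begin{aligned}\int\big[\sigma_\varepsilon(\nabla L-\nabla h)-\sigma_\varepsilon(\nabla L)\big]\,d\gamma&\ge-\int\nabla\sigma_\varepsilon(\nabla L)\cdot\nabla h\,d\gamma\\&=\int h\,\Big[\operatorname{tr}\big(\nabla^2\sigma_\varepsilon(\nabla L)\,\nabla^2L\big)-z\cdot\nabla\sigma_\varepsilon(\nabla L)\Big]\,d\gamma.\end{aligned}$$
The trace is nonnegative because both Hessians are positive semidefinite. Also $z\cdot\nabla\sigma_\varepsilon\le\sigma(z)$. Letting $\varepsilon\downarrow0$ proves (A.7).

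*Step 2: parts 1 and 2.* For a launch rule $q$ and any $f\in C_c^\infty$, let
$$\Lambda(q,f)=\int\big[q\cdot\nabla(L+f)+\rho f^++\sigma(z)f^-\big]\,d\gamma.$$
This is continuous and affine in $q$ and convex in $f$. Almost everywhere,
$$\sigma(\nabla L+\nabla f)=\sigma(\nabla L+\nabla f^+)+\sigma(\nabla L-\nabla f^-)-\sigma(\nabla L).$$
So (A.7) gives $\max_q\Lambda(q,f)\ge J(f^+)\ge V$. By the minimax theorem, some rule $q$ satisfies $\Lambda(q,f)\ge V$ for all $f$.

Taking $f=0$ gives $y_q(\mu)\ge V$. Replacing $f$ by $\pm tf$ and letting $t\to\infty$ gives
$$-\rho\int f\,d\gamma\le\int q\cdot\nabla f\,d\gamma\le\int\sigma(z)f\,d\gamma\qquad(0\le f\in C_c^\infty).$$
By the Riesz and Radon–Nikodym theorems, $q$ is a Stein rule. By (A.3), it maximizes $y_q(\mu)$ over $\mathcal S$, and $B^*(\mu)=V$. This proves part 2. Part 1 follows from the proof of Theorem 1, with this maximizer in place of Lemma A.4.

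*Step 3: part 3.* Let $q$ be any optimal Stein rule, and let $J(f_n)\to V$. By (A.1),
$$J(f_n)-V=\int\big[\sigma(\nabla L+\nabla f_n)-q\cdot\nabla(L+f_n)\big]\,d\gamma+\int(g_q+\rho)f_n\,d\gamma.\tag{A.8}$$
Both integrands are nonnegative, so both integrals tend to zero.

Since $\sigma\ge0$, the integrals $\int f_n\,d\gamma$ and $\int\sigma(\nabla L+\nabla f_n)\,d\gamma$ are bounded. The set $D$ contains a ball with some center $x_0$ and radius $\eta>0$, so $\eta|v|\le\sigma(v)-x_0\cdot v$. For $0\le\chi\in C_c^\infty$, integration by parts bounds $|\int\chi\,x_0\cdot\nabla f_n\,d\gamma|$ by a constant times $\int f_n\,d\gamma$. Hence $(f_n)$ is bounded in $BV_{\mathrm{loc}}$.

A subsequence therefore converges in $L^1_{\mathrm{loc}}$ and almost everywhere to some $f\ge0$ in $BV_{\mathrm{loc}}$. By Fatou's lemma, $(g_q+\rho)f=0$ almost everywhere. It remains to show that $q$ is first best almost everywhere on $\{f=0\}$.

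Fix $x\in D$. Since $x\cdot v\le\sigma(v)$, (A.8) implies
$$\limsup_n\int\chi\,(x-q)\cdot\nabla(L+f_n)\,d\gamma\le0.$$
Integration by parts and (A.1) give
$$\int\chi\,(x-q)\cdot\nabla f_n\,d\gamma=\int f_n\big[\chi\,(x\cdot z-g_q)-(x-q)\cdot\nabla\chi\big]\,d\gamma.$$
Consequently,
$$\int\chi\,(x-q)\cdot\nabla L\,d\gamma\le C\int f\,\big[(1+|z|)\chi+|\nabla\chi|\big]\,d\gamma.\tag{A.9}$$

For $f\in BV_{\mathrm{loc}}$ and almost every $z_0$, there is a vector $v$ such that the average of $|f(z)-f(z_0)-v\cdot(z-z_0)|$ over the ball of radius $\varepsilon$ about $z_0$ is $o(\varepsilon)$ (Evans and Gariepy, 1992, Section 6.1). Take such a point with $f(z_0)=0$ that is also a Lebesgue point of $q$. Since $f\ge0$, we must have $v=0$. The average of $f$ over the ball is therefore $o(\varepsilon)$.

In (A.9), take $\chi(z)=\varepsilon^{-d}\chi_1((z-z_0)/\varepsilon)$, where $\chi_1$ is a standard mollifier. The right side tends to zero, and we obtain $(x-q(z_0))\cdot\nabla L(z_0)\le0$ for every $x\in D$. Since $\nabla L/L$ is the posterior mean, $q(z_0)$ is a first-best decision. ∎
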